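\documentclass{amsart}
\usepackage{amssymb,mathrsfs,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathds{N}}\newcommand{\Z}{\mathds{Z}}
\newcommand{\R}{\mathds{R}}\newcommand{\C}{\mathds{C}}
\newcommand{\A}{\mathfrak{A}}\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}\newcommand{\M}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}\newcommand{\Lip}{\mathsf{L}}
\newcommand{\St}{\mathscr{S}}\newcommand{\Loc}{\mathfrak{Loc}}
\newcommand{\sa}{\mathfrak{sa}}\newcommand{\un}{\mathfrak{u}}
\newcommand{\mk}{\mathsf{mk}}\newcommand{\prop}{\mathsf{\Lambda}^{\#}}
\newcommand{\vv}{\mathfrak{v}}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
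\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Quantum Tangent Cones]{Quantum Tangent Cones and a Noncommutative Pansu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the C*-algebra of every infinite finitely generated group of polynomial growth has a unique tangent cone at the trivial representation, for Latr\'emoli\`ere's topographic Gromov-Hausdorff hypertopology and the Lip-norm given by commutators with Lipschitz functions. The tangent cone is the fixed point algebra, under a finite group, of the C*-algebra of Pansu's asymptotic cone. For nilpotent groups, it determines the asymptotic cone up to isometric isomorphism. The proof rests on two general results: duality is continuous along Gromov-Hausdorff convergent sequences of uniformly doubling groups, and a variational form of convergence yields tunnels of small extent. The second result also shows that fuzzy spheres converge to the Moyal plane.
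\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov introduced the convergence of pointed proper metric spaces in order to look at a group of polynomial growth from far away \cite{Gromov}, and Pansu proved that the rescaled word metrics converge to a Carnot group \cite{Pansu}. Groups are also at the origin of noncommutative metric geometry: Connes used a word length on a group $\Gamma$ to define a metric on the state space of its C*-algebra \cite{Connes}. In this paper we prove the counterpart of Pansu's theorem for these quantum metric spaces.

Duality exchanges large and small scales. Dividing the word length by $t$ multiplies all distances between states by $t$, so the asymptotic cone of $\Gamma$ should correspond to a \emph{tangent} cone of $C^\ast(\Gamma)$. For $\Gamma=\Z$, this says that large circles converge to a line. For the Heisenberg group, the expected limit is neither compact nor commutative, and it lies outside the scope of the quantum Gromov-Hausdorff distance \cite{Rieffel04} and of the propinquity \cite{Lat16}.

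Latr\'emoli\`ere constructed a framework for such limits in \cite{Lat14}, based on the quantum locally compact metric spaces of \cite{Lat13}. His topographic hypertopology separates pointed proper quantum metric spaces up to isometric isomorphism. The examples of convergence in \cite{Lat14} are either classical or compact, and the Moyal plane is mentioned there as a motivation. A second hypertopology appeared in \cite{Lat25}, with finite dimensional approximations of certain crossed products. These are the only noncompact, noncommutative limits that we know of. On the side of groups, Rieffel proved that Connes' construction gives a compact quantum metric space for $\Z^d$ \cite{Rieffel02}, and Christ and Rieffel proved it for all groups of polynomial growth \cite{CR}. Their theorems concern a single scale.

For a group with a word length $\ell_S$, Connes' Lip-norm is $a\mapsto\|[\ell_S,a]\|$, where functions act by multiplication. We consider as well:
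\begin{equation*}
\Lip_{\max}(a)=\sup\left\{\|[\phi,a]\| : \phi\text{ is real-valued and $1$-Lipschitz}\right\}\text{.}
\end{equation*}
Such commutators are familiar from coarse geometry \cite{ST}. We prove the following, in the hypertopology of \cite{Lat14}.
\begin{enumerate}
\item Let $\Gamma$ be any infinite finitely generated group of polynomial growth. Endow $C^\ast(\Gamma)$ with the Lip-norm $t^{-1}\Lip_{\max}$, the topography generated by the graph Laplacian, and the trivial representation as base point. As $t\to\infty$, these spaces converge to $C^\ast(N)^W$, where $N$ is the asymptotic cone of $\Gamma$ and $W$ is the finite group through which $\Gamma$ acts on $N$. The limit carries its own Lip-norm $\Lip_{\max}$, and its topography is generated by a sub-Laplacian. This is our main result, Theorem (\ref{main-thm}).
\item Every isometric isomorphism between the duals of two Carnot groups comes from an isometric isomorphism of the groups. Thus, for nilpotent $\Gamma$, the quantum tangent cone determines Pansu's cone. This is Theorem (\ref{rigidity-thm}).
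\item The fuzzy spheres, rescaled so that their noncommutativity remains visible, converge to the Moyal plane. This is Theorem (\ref{moyal-thm}).
\end{enumerate}

Connes' Lip-norm depends on the horofunctions of $\ell_S$, as Rieffel observed in \cite{Rieffel02}, and Pansu's theorem does not control them. For this Lip-norm we obtain a unique tangent cone when $\Gamma$ is virtually abelian, or torsion-free and two-step nilpotent. For the remaining groups we prove less: every sequence of scales has a subsequence which converges in the variational sense of Definition (\ref{var-def}), always to a quantum metric on $C^\ast(N)^W$. We do not know whether this metric is then unique, nor whether the topographies converge.

There are three difficulties. First, there is in general no morphism between $\Gamma$ and $N$ from which to build a tunnel. Second, tunnels must lift locally supported elements with no increase of their Lip-norm and almost no increase of their support, although our Lip-norms are not local. Third, elements of the topographies must be lifted within the topographies. We reduce the construction of tunnels to a variational statement in Theorem (\ref{tunnel-thm}). We prove that statement for all convergent sequences of uniformly doubling groups in Theorem (\ref{duality-thm}). The topographies are then handled with dilations and a convexity argument.

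The paper begins with the classical convergence of groups. We next study their duals as quantum metric spaces, and then construct tunnels. The fifth section contains the main theorem and the rigidity theorem. The last section treats Connes' Lip-norm and the fuzzy spheres.

\section{Gromov-Hausdorff Convergence for Doubling Groups}

This section presents the classical picture in the form which we will dualize.

\subsection{Convergence of Groups}

\begin{definition}
A \emph{doubling group} $(G,\ell)$ is a second countable locally compact group with a continuous, proper, symmetric, subadditive function $\ell:G\to[0,\infty)$, with $\ell(1)=0$, such that for some $C$ the Haar measures of the balls $B(r)=\{\ell\leq r\}$ satisfy $|B(2r)|\leq C|B(r)|$ for all $r>0$. We set $d(x,y)=\ell(xy^{-1})$, and we denote by $K$ the compact subgroup $\ell^{-1}(0)$.
\end{definition}

The balls of a doubling group grow polynomially, so the group is unimodular and amenable.

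\begin{definition}
A \emph{Lipschitz family} on $(G,\ell)$ is a set $\F$ of real $1$-Lipschitz functions for $d$ which contains $\ell$ and is closed under right translations, addition of constants and locally uniform limits. The smallest and the largest Lipschitz families are denoted by $\F_{\min}$ and $\F_{\max}$.
\end{definition}

The following is a version of Fukaya's equivariant convergence \cite{Fukaya}.

\begin{definition}\label{group-def}
Let $(G_n,\ell_n)$ and $(G,\ell)$ be doubling groups with a common constant $C$, where each $\ell_n$ vanishes only at $1$. We say that $(G_n,\ell_n)$ \emph{converges} to $(G,\ell)$ along Borel maps $\alpha_n:\{\ell_n\leq R_n\}\to G$, with $R_n\to\infty$, when:
\begin{enumerate}
\item[(a)] $\sup|\ell\circ\alpha_n-\ell_n|\to0$,
\item[(b)] for each $R$, we have $\alpha_n(xy)^{-1}\alpha_n(x)\alpha_n(y)\to1$ uniformly for $\ell_n(x),\ell_n(y)\leq R$,
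\item[(c)] each element of $G$ is the limit of a sequence $\alpha_n(x_n)$.
\end{enumerate}
We then normalize the Haar measures by $\int(1-\ell_n)_+=\int(1-\ell)_+$. For $f\in C_c(G)$, we write $f^{[n]}$ for $f\circ\alpha_n$ extended by zero.
\end{definition}

\begin{lemma}\label{measure-lemma}
In the setting of Definition (\ref{group-def}), let $f\in C_c(G)$.
\begin{enumerate}
\item Balls of a fixed radius in $G_n$ have bounded measures, and $\int f^{[n]}\to\int f$.
\item If $\nu_n$ is a bounded sequence of complex measures supported in balls of a fixed radius, and $(\alpha_n)_\ast\nu_n\to\nu$ weakly, then $f^{[n]}\ast\nu_n-(f\ast\nu)^{[n]}$ and $\nu_n\ast f^{[n]}-(\nu\ast f)^{[n]}$ tend to $0$ in $L^1$. So does $(f^{[n]})^\ast-(f^\ast)^{[n]}$.
\item If $k\in C_c(G\times G)$, the norm of the operator on $L^2(G_n)$ with kernel $k(\alpha_n(x),\alpha_n(y))$ converges to the norm of the operator with kernel $k$.
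\end{enumerate}
\end{lemma}

\begin{proof}
The normalization bounds the measures of the balls of radius $\frac12$, and doubling bounds the others. By (b) and (c), a vague cluster point of the images of the Haar measures is invariant, and by (a) it has the required normalization. This proves (1). The functions in (2) are supported in balls of a fixed radius. They tend to $0$ uniformly, by (b) and because weak convergence is uniform on compact sets of test functions. For (3), uniform approximation reduces us to a finite sum $k(x,y)=\sum f_i(x)\overline{g_i(y)}$. The norm is then a continuous function of the Gram matrices of $(f_i^{[n]})$ and $(g_i^{[n]})$, which converge by (1).
\end{proof}

\begin{definition}
We write $\phi_n\to\phi$ when $\phi_n-\phi\circ\alpha_n\to0$ uniformly on balls of each fixed radius. Lipschitz families $\F_n$ on $G_n$ \emph{converge} to a Lipschitz family $\F$ on $G$ when two conditions hold. Every $\phi\in\F$ is a limit of functions $\phi_n\in\F_n$; and if $\phi_n\in\F_n$ and $\phi_n(1)=0$, then every subsequence of $(\phi_n)$ has a subsequence converging to an element of $\F$.
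\end{definition}

\begin{lemma}\label{family-lemma}
The families $\F_{\max}$ of the groups $G_n$ converge to the family $\F_{\max}$ of $G$. Every sequence of Lipschitz families has a convergent subsequence.
\end{lemma}

\begin{proof}
Let $r_n\to\infty$ so slowly that $\alpha_n$ distorts distances by $o(1)$ on the ball of radius $r_n$. If $\phi$ is $1$-Lipschitz on $G_n$, then $\tilde\phi(g)=\inf\{\phi(x)+d(g,\alpha_n(x)):\ell_n(x)\leq r_n\}$ is $1$-Lipschitz on $G$, and $\tilde\phi\circ\alpha_n-\phi=o(1)$ on that ball, uniformly in $\phi$. The analogous formula transports functions from $G$ to $G_n$. The first assertion now follows from the Arzel\`a-Ascoli theorem. The second follows from Blaschke's selection theorem, applied to the sets $\{\tilde\phi:\phi\in\F_n,\phi(1)=0\}$. After adding constants, their limit is a Lipschitz family by (a), (b) and (c).
\end{proof}

\subsection{Asymptotic Cones}

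\begin{notation}\label{cone-notation}
Let $\Gamma$ be an infinite group of polynomial growth, with a finite symmetric generating set $S$ and word length $\ell_S$. By \cite{Gromov}, it has a torsion-free nilpotent normal subgroup $\Lambda$ of finite index. We write $\Gamma=\bigsqcup_{i=1}^m\Lambda\gamma_i$ and $\mathrm{pr}(x\gamma_i)=x$ for $x\in\Lambda$. By the Bass-Guivarc'h growth estimate, the groups $(\Gamma,t^{-1}\ell_S)$ are doubling, with the same constant.

We identify the Malcev completion of $\Lambda$ with its Lie algebra, and split its lower central series as $\vv_1\oplus\cdots\oplus\vv_p$. The dilation $\delta_t$ multiplies $\vv_j$ by $t^j$. As $t\to\infty$, the products $\delta_{1/t}(\delta_tx\cdot\delta_ty)$ converge locally uniformly to the product of a Carnot group $N$. Conjugation by $\gamma\in\Gamma$ preserves the lower central series, so $\sigma_\gamma=\lim_{t\to\infty}\delta_{1/t}\circ\mathrm{Ad}_\gamma\circ\delta_t$ exists and is a graded automorphism of $N$. The morphism $\sigma$ is trivial on $\Lambda$. We denote its finite image by $W$.
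\end{notation}

If $\Gamma$ is nilpotent, each $\sigma_\gamma$ is unipotent and of finite order, so $W$ is trivial. We use two known theorems.

\begin{theorem}[{\cite{Pansu}, \cite[Theorem 1.4]{Breuillard}}]\label{pansu-thm}
There is a norm on $\vv_1$ whose Carnot-Carath\'eodory length $\ell_\infty$ on $N$ satisfies $\ell_S(x)/\ell_\infty(x)\to1$ as $x\to\infty$ in $\Lambda$.
\end{theorem}

\begin{theorem}[{\cite{Ishiwata}, \cite[Theorem 2.1]{IKN}}]\label{clt-thm}
There is a basis $(X_i)$ of $\vv_1$ with the following property. If $(w_k)$ is the simple random walk on the right Cayley graph of $(\Gamma,S)$, started at any fixed point, then $\delta_{1/\sqrt k}\,\mathrm{pr}(w_k)$ converges in law to the heat kernel measure $\nu$ of $\sum X_i^2$ on $N$ at time $1$.
\end{theorem}

The statement in \cite{IKN} uses a harmonic $\Lambda$-equivariant map in place of $\mathrm{pr}$. The two maps differ by right multiplication by elements of a finite set, which disappear after rescaling.

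\begin{lemma}\label{cone-lemma}
The length $\ell_\infty$ and the measure $\nu$ are $W$-invariant. Let $G=N\rtimes W$ and $\ell(xw)=\ell_\infty(x)$. If $t_n\to\infty$, then $(\Gamma,t_n^{-1}\ell_S)$ converges to $(G,\ell)$ along the maps $\alpha_n(\gamma)=\delta_{1/t_n}(\mathrm{pr}(\gamma))\,\sigma_\gamma$.
\end{lemma}

\begin{proof}
We have $\mathrm{pr}(x\gamma_i\,y\gamma_j)=x\cdot\mathrm{Ad}_{\gamma_i}(y)\cdot\mathrm{pr}(\gamma_i\gamma_j)$, which gives (b). Theorem (\ref{pansu-thm}) gives (a) if $R_n\to\infty$ slowly, and (c) holds since $\Lambda$ is a cocompact lattice. Conjugation by $\gamma$ changes $\ell_S$ by at most $2\ell_S(\gamma)$, so $\ell_\infty\circ\sigma_\gamma=\ell_\infty$. Last, the walks $(w_k)$ and $(\gamma w_k)$ have the same limit law, so $\sigma_\gamma$ preserves $\nu$.
\end{proof}

\section{Duals of Groups as Quantum Metric Spaces}

\subsection{Pointed Proper Quantum Metric Spaces}

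\begin{notation}
We write $\sa(\A)$ for the self-adjoint part of a C*-algebra $\A$, and $\un\A=\A+\C1$ for its smallest unitization. We fix a smooth even function $\zeta:\R\to[0,1]$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$.
\end{notation}

We recall the terminology of \cite{Lat13,Lat14}. Let $\Lip$ be a densely defined seminorm on $\sa(\un\A)$ which vanishes exactly on the scalars. The Monge-Kantorovich distance between two states is $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$. A \emph{topography} is an Abelian C*-subalgebra $\M$ containing an approximate unit of $\A$. A compact subset $Z$ of its spectrum defines a projection $p\in\A^{\ast\ast}$. An element $a$ is \emph{supported in $Z$} if $a=pap$, and a state $\varphi$ is supported in $Z$ if $\varphi(p)=1$. We write $\St[\A|Z]$ for the set of these states, and $\Loc[\A|Z]$ for the set of $a\in\sa(\A)$ supported in $Z$ with $\Lip(a)<\infty$.

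By \cite[Theorem 3.1.10]{Lat14}, the triple $(\A,\Lip,\M)$ is a \emph{quantum locally compact metric space} if and only if, for some (equivalently, every) compactly supported state $\omega$ and every compactly supported $e\in\sa(\M)$, the set:
\begin{equation}\label{lcqms-eq}
\left\{eae: a\in\sa(\un\A),\ \Lip(a)\leq1,\ \omega(a)=0\right\}
\end{equation}
is precompact in norm. All our examples are of the following kind.

\begin{definition}
A \emph{gauged space} $(\A,\Lip,H)$ consists of:
\begin{enumerate}
\item a separable C*-algebra $\A$ acting nondegenerately on a Hilbert space,
\item a seminorm $\Lip(a)=\sup_D\|[D,a]\|$ on $\un\A$, where $D$ ranges over a set of self-adjoint operators, which is finite on a dense set and vanishes only on the scalars,
\item a self-adjoint operator $H\geq0$ whose spectrum $\Sigma$ contains $0$, such that $e^{-H}$ is a strictly positive element of $\A$ and $\Lip(e^{-H})<\infty$.
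\end{enumerate}
Its topography is $\M=\{F(H):F\in C_0[0,\infty)\}\cong C_0(\Sigma)$, and its base point is $0$. It is \emph{proper} when the sets (\ref{lcqms-eq}) are precompact and $\lim_{k\to\infty}\Lip(\zeta(H/k))=0$.
\end{definition}

Commutators are understood as forms, so that $\|[D,a]\|=\sup_{t\neq0}\|[e^{itD},a]\|/|t|$. Thus $\Lip$ is lower semi-continuous and Leibniz, and $\Lip(e^{ia})\leq\Lip(a)$ for self-adjoint $a$. In particular:
\begin{equation}\label{sine-eq}
\Lip(M\sin(a/M))\leq\Lip(a)\quad\text{for all }M>0\text{.}
\end{equation}
If $F(x)=\int\hat F(t)e^{itx}dt$ and $c_F=\int|t\hat F(t)|dt$, then likewise:
\begin{equation}\label{calculus-eq}
\Lip(F(a))\leq c_F\Lip(a)\quad\text{and}\quad\|[F(D),a]\|\leq c_F\|[D,a]\|\text{.}
\end{equation}

A proper gauged space is strongly proper in the sense of \cite[Definition 3.2.12]{Lat14}. It is therefore a pointed proper quantum metric space, by \cite[Proposition 3.2.13]{Lat14}.

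\begin{notation}
The distance to the base point in the topography of a proper gauged space is:
\begin{equation*}
\rho(s)=\sup\left\{|F(s)-F(0)|:F\text{ real},\ \Lip(F(H))\leq1\right\}\text{.}
\end{equation*}
The two conditions defining properness make $\rho$ continuous and proper on $\Sigma$. We write $\St[\A|t]$ and $\Loc[\A|t]$ when $Z$ is the ball $\{\rho\leq t\}$.
\end{notation}

\subsection{Multipliers on Doubling Groups}

In this subsection $(G,\ell)$ is a doubling group, and $c$ denotes constants depending only on $C$.

\begin{notation}
We write $\lambda(f)$ for the operator with kernel $f(xy^{-1})$. The \emph{dual} of $(G,\ell)$ is the closure $\A$ of $\{\lambda(f):f\in C_c(K\backslash G/K)\}$, acting on $L^2(K\backslash G)$. It is $C^\ast(G)$ when $K$ is trivial. By amenability, $\epsilon(\lambda(f))=\int f$ defines a character of $\A$. For a Lipschitz family $\F$ we set:
\begin{equation*}
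\Lip_\F(a)=\sup_{\phi\in\F}\|[\phi,a]\|\text{,}
\end{equation*}
and we abbreviate the extreme cases as $\Lip_{\min}$ and $\Lip_{\max}$. We denote by $\A^1$ the closure of the operators $\lambda(f)$ above for the norm $\|\cdot\|+\Lip_{\max}$.
\end{notation}

Since $\A$ commutes with right translations, $\Lip_{\min}(a)=\|[\ell,a]\|$ is Connes' seminorm. Moreover $\Lip_{\max}(\lambda(f))\leq\int\ell|f|$. An operator $T$ has \emph{propagation at most $r$} if $\langle T\xi,\xi'\rangle=0$ whenever $\xi,\xi'$ have compact supports at distance greater than $r$.

Let $u,v$ be bounded, compactly supported, real functions of $\ell$, and write $u_z(x)=u(xz^{-1})$. We define $S_{u,v}(T)=\int u_zTv_z\,dz$ as a weak integral. By the Cauchy-Schwarz inequality:
\begin{equation}\label{schur-eq}
\|S_{u,v}(T)\|\leq\|u\|_2\|v\|_2\sup_z\left\|1_{\{u_z\neq0\}}T1_{\{v_z\neq0\}}\right\|\text{.}
\end{equation}
We have $S_{u,v}(\lambda(f))=\lambda((u\ast v)f)$, and we call $u\ast v$ the \emph{symbol} of $S_{u,v}$. The map $S_{u,v}$ is a bimodule map over the multiplication operators. So $[\phi,S_{u,v}(a)]=S_{u,v}([\phi,a])$, and $\Lip_\F\circ S_{u,v}\leq\|u\|_2\|v\|_2\Lip_\F$.

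\begin{notation}
Let $\kappa_r$ be the multiple of $\zeta(5\ell/r)$ with integral $1$. We set:
\begin{equation*}
k_r=\lambda(\kappa_r)\text{,}\qquad P_r=S_{\zeta(\ell/r),\kappa_r}\text{,}\qquad E_r=S_{w,w}\text{ with }w=\kappa_r/\|\kappa_r\|_2\text{.}
\end{equation*}
\end{notation}

The elements $k_r$ form an approximate unit of $\A$ as $r\to0$. By doubling, $\|P_r\|\leq c$. The symbol of $P_r$ is $1$ on $B(3r)$ and $0$ outside $B(6r)$, and $P_r$ fixes all operators of propagation at most $r$. The map $E_r$ is unital and completely positive, it does not increase $\Lip_\F$, and its values have propagation at most $2r$.

The first estimate below is a streamlined form of the dyadic argument of Christ and Rieffel \cite{CR}.

\begin{lemma}\label{cr-lemma}
For all $a\in\un\A$ and $r>0$:
\begin{equation*}
\|a-P_ra\|\leq\frac cr\Lip_{\min}(a)\quad\text{and}\quad\|(a-\epsilon(a))k_r\|\leq\frac cr\Lip_{\min}(a)\text{.}
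\end{equation*}
In particular, each $\Lip_\F$ vanishes only on the scalars.
\end{lemma}

\begin{proof}
Let $u=1_{\{2r\leq\ell\leq13r\}}$ and $Y=ua1_{B(r)}$. Since $\|\ell Y\|\geq2r\|Y\|$ and $\|Y\ell\|\leq r\|Y\|$, we get $r\|Y\|\leq\Lip_{\min}(a)$. By (\ref{schur-eq}) and right invariance, $\|S_{u,\kappa_r}(a)\|\leq c\Lip_{\min}(a)/r$. The symbol $u\ast\kappa_r$ is $1$ on $\{3r\leq\ell\leq12r\}$, which supports the symbol of $P_{2r}-P_r$. Hence $(P_{2r}-P_r)a=(P_{2r}-P_r)S_{u,\kappa_r}(a)$ has norm at most $c\Lip_{\min}(a)/r$. By density, $P_Ra\to a$ as $R\to\infty$. Summing over the radii $2^jr$ gives the first estimate.

For the second, we may now replace $a-\epsilon(a)$ by $b=P_ra-\epsilon(P_ra)$. This operator has propagation at most $6r$ and $\epsilon(b)=0$. The vector $b1_{B(7r)}$ vanishes on $B(r)$: this is clear when $a=\lambda(f)$, and it passes to norm limits. Regard $\eta=\zeta(5\ell/r)$ both as a vector and as a multiplication operator. Then $b\eta=[b,\eta]1_{B(7r)}$, and this vector is supported in $B(7r)$. By (\ref{calculus-eq}), $\|b\eta\|_1\leq c|B(7r)|\Lip_{\min}(a)/r$. Since $b\lambda(\eta)=\lambda(b\eta)$, it remains to divide by $\|\eta\|_1\geq|B(4r/5)|$.
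\end{proof}

\begin{lemma}\label{bernstein-lemma}
If $T$ has propagation at most $r$, then $\Lip_{\max}(T)\leq3r\|T\|$.
\end{lemma}

\begin{proof}
Let $\phi\in\F_{\max}$ and $\phi'=r\lfloor\phi/r\rfloor$. The operator $T$ is block tridiagonal with respect to the level sets of $\phi'$, so $\|[\phi',T]\|\leq2r\|T\|$. Since $0\leq\phi-\phi'\leq r$, we also have $\|[\phi-\phi',T]\|\leq r\|T\|$.
\end{proof}

\begin{lemma}\label{module-lemma}
If $T$ has a kernel bounded in modulus by $g(xy^{-1})$, with $g\in L^1(G)$, then for every bounded operator $Y$:
\begin{equation*}
\|E_r(YT)-E_r(Y)T\|+\|E_r(TY)-TE_r(Y)\|\leq\frac cr\|Y\|\int\ell g\text{.}
\end{equation*}
Consequently $E_ra\to a$ for $a\in\A$ as $r\to\infty$. If $e\in\A^1$, the left-hand side tends to $0$ for $T=e$ and for $T=[\phi,e]$, uniformly for $\phi\in\F_{\max}$ and $\|Y\|\leq1$.
\end{lemma}

\begin{proof}
We have $E_r(Y)=V^\ast(Y\otimes1)V$ for the isometry $V\xi(x,z)=w_z(x)\xi(x)$. By doubling, $\int|w_z(x)-w_z(y)|^2dz\leq c\,d(x,y)^2/r^2$. The Schur test gives $\|(T\otimes1)V-VT\|\leq cr^{-1}\int\ell g$, and the same bound holds for $T^\ast$. This proves the inequality. The rest follows by approximation.
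\end{proof}

\begin{example}\label{discrete-example}
Let $\Delta_S=1-|S|^{-1}\sum_{s\in S}\lambda(s)$ be the Laplacian of $(\Gamma,S)$. On $\Gamma$, we have $k_r=1$ for $r<1$, and each $P_r$ has finite rank on $C^\ast(\Gamma)$. So Lemma (\ref{cr-lemma}) shows that $(C^\ast(\Gamma),t^{-1}\Lip_\F,t^2\Delta_S)$ is a proper gauged space, which recovers the main case of \cite{CR}. Its topography $C^\ast(1,\Delta_S)$ and its base point, the restriction of $\epsilon$, do not depend on $t$.
\end{example}

\section{Tunnels}

\subsection{Variational Convergence}

The next definition adapts Mosco convergence on varying spaces \cite{KS} to Lip-norms. For compact quantum metric spaces, criteria based on continuous fields go back to \cite{Rieffel04,KL}.

\begin{notation}
A \emph{field} from a sequence $(\A_n)$ to $\A$ is a *-morphism $\iota:\A\to\prod\A_n/\bigoplus\A_n$ such that $\|a_n\|\to\|a\|$ whenever $(a_n)$ represents $\iota(a)$. We write $b_n\to a$ when $\|b_n-a_n\|\to0$, and we use this notation along subsequences too.
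\end{notation}

\begin{definition}\label{var-def}
Gauged spaces $(\A_n,\Lip_n,H_n)$ \emph{converge variationally} to a gauged space $(\A,\Lip,H)$ when, for some field:
\begin{enumerate}
\item[(V1)] $e^{-H_n}\to e^{-H}$, and hence $F(H_n)\to F(H)$ for all $F\in C_0[0,\infty)$,
\item[(V2)] if $\|b_n\|+\Lip_n(b_n)$ is bounded and $\chi\in C_c[0,\infty)$, then every subsequence of $\chi(H_n)b_n\chi(H_n)$ has a convergent subsequence,
\item[(V3)] if $b_n\to a$ along a subsequence, then $\Lip(a)\leq\liminf\Lip_n(b_n)$ along it,
\item[(V4)] if $a\in\Loc[\A|Z]$ and $Z'$ is a compact neighborhood of $Z$ in $[0,\infty)$, then there are $b_n\in\Loc[\A_n|Z']$ with $b_n\to a$ and $\limsup\Lip_n(b_n)\leq\Lip(a)$.
\end{enumerate}
We say that \emph{the topographies converge} when moreover:
\begin{enumerate}
\item[(T1)] every subsequential limit of elements $b_n\in\M_n$ lies in $\M$,
\item[(T2)] in (V4), if $a\in\M$ then we may choose $b_n\in\M_n$.
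\end{enumerate}
\end{definition}

\begin{hypothesis}\label{var-hyp}
The proper gauged spaces $\mathds A_n=(\A_n,\Lip_n,H_n)$ converge variationally to the proper gauged space $\mathds A=(\A,\Lip,H)$, the topographies converge, and $\A$ is nuclear and not unital.
\end{hypothesis}

Under this hypothesis $\Sigma$ is unbounded. We extend $\rho$ affinely over the gaps of $\Sigma$, to a continuous proper function on $[0,\infty)$, and we set $Z_t=\{s\geq0:\rho(s)\leq t\}$.

\begin{lemma}\label{rho-lemma}
Assume Hypothesis (\ref{var-hyp}). For each $r>0$, the difference $\min\{\rho_n,r\}-\min\{\rho,r\}$ tends to $0$ uniformly on $\Sigma_n$.
\end{lemma}

\begin{proof}
Let $s_n\in\Sigma_n$ converge, along a subsequence, to $s\in[0,\infty]$. It suffices to show that $\rho_n(s_n)\to\rho(s)$, with $\rho(\infty)=\infty$. By (V1), we have $s\in\Sigma\cup\{\infty\}$, and $F_n(H_n)\to F(H)$ implies $F_n(s_n)\to F(s)$ and $F_n(0)\to F(0)$. Let $l_k=\Lip(\zeta(H/k))$, which tends to $0$.

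By (T2), $\liminf\rho_n(s_n)\geq|F(s)-F(0)|$ for every compactly supported real $F$ with $\Lip(F(H))\leq1$. If $s=\infty$, we conclude by taking $F=\zeta(\cdot/k)/l_k$. If $s<\infty$, multiplication by $\zeta(\cdot/k)$ shows that such functions $F$ suffice to compute $\rho(s)$. So $\liminf\rho_n(s_n)\geq\rho(s)$.

Suppose now that $s<\infty$ and $\rho_n(s_n)>l>0$ along a subsequence. There are $F_n(H_n)\in\sa(\un\M_n)$ of Lip-norm at most $1$ with $F_n(0)=0$ and $F_n(s_n)=l$. Fix $M>0$ and $k>s$, and let $e_n\to\zeta(H/k)$ be given by (T2). The elements $b_n=e_nM\sin(F_n(H_n)/M)$ are bounded and supported in a fixed compact set. By (\ref{sine-eq}), $\limsup\Lip_n(b_n)\leq1+Ml_k$. By (V2) and (T1), a subsequence converges to some $F(H)$, with $F(0)=0$ and $F(s)=M\sin(l/M)$. By (V3), $M\sin(l/M)\leq(1+Ml_k)\rho(s)$. Letting $k\to\infty$ and then $M\to\infty$ gives $l\leq\rho(s)$.
\end{proof}

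\subsection{Construction of Tunnels}

We gather in one statement the definitions of \cite[Sections 4.1 and 5.1]{Lat14}.

\begin{definition}\label{tunnel-def}
A \emph{passage} between two pointed proper quantum metric spaces $\mathds A_1$ and $\mathds A_2$ is a quantum locally compact metric space $(\D,\Lip_\D,\M_\D)$, with $\Lip_\D$ lower semi-continuous, together with *-epimorphisms $\pi_i:\D\to\A_i$ such that $\pi_i(\M_\D)\subseteq\M_i$. A number $\varepsilon>0$ is \emph{$r$-admissible} for it when there is an increasing family $(K_t)_{0<t\leq r}$ of compact subsets of the spectrum of $\M_\D$ such that, for all $t$ and for $\{i,j\}=\{1,2\}$:
\begin{enumerate}
\item[(A1)] $\St[\D|K_t]$ contains $\pi_i^\ast\St[\A_i|t]$, and each of its elements is within $\varepsilon$ of an element of $\pi_i^\ast\St[\A_i|t+4\varepsilon]$ for $\mk_{\Lip_\D}$,
\item[(A2)] each $a\in\Loc[\A_i|t]$ equals $\pi_i(d)$ for some $d\in\Loc[\D|K_t]$ with $\Lip_\D(d)\leq\Lip_i(a)$ and $\pi_j(d)\in\Loc[\A_j|t+4\varepsilon]$, and we may choose $\pi_j(d)\in\M_j$ if $a\in\M_i$,
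\item[(A3)] on $\Loc[\D|K_t]$, the seminorm $\Lip_\D$ dominates $\Lip_i\circ\pi_i$ and satisfies the Leibniz inequality for the Jordan and Lie products,
\item[(A4)] the two base points are within $\varepsilon$ for the metric of $(\M_\D,\Lip_\D)$.
\end{enumerate}
The passage is then an \emph{$r$-tunnel}. The \emph{local propinquity} $\prop_r(\mathds A_1,\mathds A_2)$ is the infimum of the $r$-admissible numbers of all passages.
\end{definition}

Convergence in the topographic hypertopology means that $\prop_r\to0$ for every $r>0$ \cite[Theorem 5.2.3]{Lat14}.\footnote{The truncation at $\sqrt2/4$ in \cite[Definition 5.2.1]{Lat14} is to be read as a minimum. We only use the local propinquities.} Limits are unique up to isometric isomorphism \cite[Theorem 5.3.7]{Lat14}.

\begin{theorem}\label{tunnel-thm}
Under Hypothesis (\ref{var-hyp}), the sequence $(\mathds A_n)$ converges to $\mathds A$ in the topographic hypertopology.
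\end{theorem}

\begin{proof}
Fix $r,\varepsilon>0$. Let $\chi_0:[0,\infty)\to[0,1]$ be continuous, compactly supported and equal to $1$ on $Z_{r+5\varepsilon}$, and let $e=\chi_0(H)$. Let $\omega$ be a state of $\A$ extending the evaluation at a point of $\Sigma$ where $\chi_0$ vanishes. Then $\omega$ vanishes on all elements supported in $Z_{r+5\varepsilon}$. We denote by $\mathcal K$ the precompact set (\ref{lcqms-eq}).

By the Choi-Effros lifting theorem \cite{CE}, there are completely positive contractions $\Phi_n:\A\to\A_n$ with $\Phi_n(a)\to a$ for all $a$. The map:
\begin{equation*}
\Psi_n:a\in\un\A\longmapsto\Phi_n(eae)+\omega(a)(1-\Phi_n(e^2))\in\un\A_n
\end{equation*}
is unital and completely positive. Write $\Psi_n=V_n^\ast\varpi_n(\cdot)V_n$ by Stinespring's theorem. Following the pattern of the bridges of \cite{Lat16}, we set $\mathsf N_n(a,b)=\|\varpi_n(a)V_n-V_nb\|$. This seminorm is continuous and Leibniz. For self-adjoint $a$ it satisfies:
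\begin{equation}\label{bridge-eq}
\|\Psi_n(a)-b\|\leq\mathsf N_n(a,b)\leq\|\Psi_n(a)-b\|+\|\Psi_n(a^2)-\Psi_n(a)^2\|^{1/2}\text{.}
\end{equation}
Let $\D_n=\A\oplus\A_n$, with topography $\M\oplus\M_n$ and seminorm:
\begin{equation*}
\Lip_{\D_n}(a,b)=\max\left\{\Lip(a),\Lip_n(b),\tfrac2\varepsilon\mathsf N_n(a,b)\right\}\text{.}
\end{equation*}
It vanishes exactly on the multiples of $(1,1)$. If $(a,b)$ is self-adjoint, $\Lip_{\D_n}(a,b)\leq1$ and $\omega(a)=0$, then:
\begin{equation}\label{close-eq}
eae\in\mathcal K\quad\text{and}\quad\|b-\Phi_n(eae)\|\leq\varepsilon/2\text{.}
\end{equation}
Thus $b$ ranges over a bounded set, and the sets (\ref{lcqms-eq}) for $\D_n$ are precompact. With the coordinate projections, $\D_n$ is a passage, and (A3) holds.

We record two consequences of (\ref{close-eq}) and (\ref{bridge-eq}).
\begin{enumerate}
\item[(i)] If $\varphi_n$ and $\psi_n$ are states of $\A$ and $\A_n$, with $\varphi_n(e)=1$ and $\varphi_n-\psi_n\circ\Phi_n\to0$ weak*, then they are within $\varepsilon$ of each other in $\D_n$ for large $n$. Indeed, the convergence is uniform on $\mathcal K$.
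\item[(ii)] If $a\in\sa(\A)$ is supported in $Z_{r+5\varepsilon}$, if $a_n\to a$ in $\A$, and if $b_n\to a$ in the field, then $\mathsf N_n(a_n,b_n)\to0$. Indeed, $\Psi_n$ agrees with $\Phi_n$ at $a$ and at $a^2$.
\end{enumerate}

Let $K_t$ be the disjoint union of the balls of radius $t+2\varepsilon$ in $\Sigma$ and $\Sigma_n$. We claim that (A1), (A2) and (A4) hold for all $t\in(0,r]$ when $n$ is large. Otherwise one of them fails along a subsequence, at radii $t_n\to t\in[0,r]$. In each case we show that it holds along a further subsequence. We use Lemma (\ref{rho-lemma}) throughout to compare the balls of $\Sigma_n$ with the sets $Z_t$.

\emph{States of $\A_n$.} By convexity, it suffices to check (A1) for states carried by one summand of $\D_n$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $Z_{t+5\varepsilon/2}$ and supported in $Z_{t+3\varepsilon}$. Let $\psi_n\in\St[\A_n|t_n+2\varepsilon]$, and assume that $\psi_n\circ\Phi_n\to\varphi$ weak*. Then $\varphi(\chi(H))=\lim\psi_n(\chi(H_n))=1$. So $\varphi\in\St[\A|t+3\varepsilon]$, and (i) applies. If each $\psi_n$ extends the evaluation at $0$, then so does $\varphi$, which gives (A4).

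\emph{States of $\A$.} Let $\varphi_n\in\St[\A|t_n+2\varepsilon]$ converge weak* to $\varphi$, so that $\varphi(\chi(H))=1$. There are positive functionals $\psi'_n$ on $\A_n$, of norm at most $1$, with $\psi'_n\circ\Phi_n\to\varphi$. If not, by separability, $\varphi$ would stay away from the convex set of all such functionals on some finite dimensional subspace of $\sa(\A)$, along a subsequence. Separating and passing to a limit would give $a\in\sa(\A)$ with $\varphi(a)>\lim\|\Phi_n(a)_+\|=\|a_+\|$, which is absurd. Now $\psi_n'(\chi(H_n)^2)\to1$. The states $\psi_n$ obtained by normalizing $\psi'_n(\chi(H_n)\cdot\chi(H_n))$ therefore satisfy $\|\psi_n-\psi'_n\|\to0$. They lie in $\St[\A_n|t_n+4\varepsilon]$ for large $n$, and (i) applies.

\emph{Elements of $\A$.} Let $a_n\in\Loc[\A|t_n]$ be nonzero. As $\A$ has no unit, we may normalize $\Lip(a_n)=1$. Then $a_n\in\mathcal K$, so we may assume that $a_n\to a$ in norm, with $\Lip(a)\leq1$ and $a$ supported in $Z_{t+\varepsilon/2}$. By (V4), there are $b_n\to a$ supported in $Z_{t+\varepsilon}$. Dividing by $\max\{1,\Lip_n(b_n)\}$, which tends to $1$, we get $\Lip_n(b_n)\leq1$. By (ii), $(a_n,b_n)$ is the lift required in (A2) for large $n$. If $a_n\in\M$, we use (T2) instead of (V4).

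\emph{Elements of $\A_n$.} Let $b_n\in\Loc[\A_n|t_n]$, normalized by $\max\{\|b_n\|,\Lip_n(b_n)\}=1$. For large $n$ they are supported in $Z_{t+\varepsilon/2}$. By (V2) and (V3), we may assume that $b_n\to a$, with $a$ supported in $Z_{t+\varepsilon}$, and that $\Lip_n(b_n)\to l\geq\Lip(a)$. If $l=0$, then $a$ is a scalar of norm $1$ in $\A$, which is impossible. So $l>0$, and we set $a_n=\Lip_n(b_n)a/l$. By (ii), $\Lip_{\D_n}(a_n,b_n)=\Lip_n(b_n)$ for large $n$. If $b_n\in\M_n$, then $a_n\in\M$ by (T1).

Hence $\prop_r(\mathds A,\mathds A_n)\leq\varepsilon$ for large $n$.
\end{proof}

\section{The Quantum Tangent Cone}

\subsection{Continuity of Duality}

In this subsection, $(G_n,\ell_n)$ converges to $(G,\ell)$ as in Definition (\ref{group-def}). We denote the duals by $\A_n=C^\ast(G_n)$ and $\A$.

\begin{definition}
A bounded sequence $a_n\in\A_n$ is \emph{regular} when, for every $\eta>0$, there are $r>0$ and elements $c_n\in\A_n$ of propagation at most $r$ such that $\limsup\left(\|a_n-c_n\|+\Lip_{\max}(a_n-c_n)\right)\leq\eta$.
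\end{definition}

By Lemma (\ref{bernstein-lemma}) and the Leibniz inequality, regular sequences form a *-algebra. By (\ref{calculus-eq}) and polynomial approximation, a smooth function vanishing at $0$ of a self-adjoint regular sequence is regular.

\begin{theorem}\label{duality-thm}
Let $\F_n\to\F$ be Lipschitz families. Let $(\A_n,\Lip_{\F_n},H_n)$ and $(\A,\Lip_\F,H)$ be gauged spaces such that $(e^{-H_n})$ is regular. Then $\lambda(f)\mapsto(\lambda(f^{[n]}))$ extends to a field, and $\Lip_{\F_n}(a_n)\to\Lip_\F(a)$ for every regular sequence $a_n\to a$. If $e^{-H_n}\to e^{-H}$, then $(\A_n,\Lip_{\F_n},H_n)$ converges variationally to $(\A,\Lip_\F,H)$.
\end{theorem}

\begin{remark}
Such operators $H_n$ and $H$ always exist. On each group, define $H$ by $e^{-H}=\sum_{j\geq1}2^{-j}k_{1/j}^2$. These elements are strictly positive, have propagation at most $2$, are mapped to $1$ by $\epsilon$, and converge in the field.
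\end{remark}

\begin{proof}[Proof of Theorem (\ref{duality-thm})]
Write $\Lip_n=\Lip_{\F_n}$ and $\Lip=\Lip_\F$.

\emph{Step 1: kernels.} We use operator norm localization, as in \cite{CTWY}. Let $f\in C_c(K\backslash G/K)$, and let $T$ be $\lambda(f^{[n]})$ or $[\phi,\lambda(f^{[n]})]$ with $\phi\in\F_n$. By Lemma (\ref{module-lemma}), $\|T-E_RT\|\leq c_f/R$, where $c_f$ does not depend on $n$ or $\phi$. With $u=\zeta(\ell_n/R)$, Inequality (\ref{schur-eq}) then gives:
\begin{equation*}
\|T\|-c_f/R\leq\sup_z\|u_zTu_z\|\leq\|T\|\text{.}
\end{equation*}
A right translation moves $z$ to $1$ and preserves $\F_n$. Thus $\|\lambda(f^{[n]})\|$ and $\Lip_n(\lambda(f^{[n]}))$ are within $c_f/R$ of $\|u\lambda(f^{[n]})u\|$ and $\sup_{\phi\in\F_n}\|u[\phi,\lambda(f^{[n]})]u\|$, respectively. The same holds on $G$. For fixed $R$ these localized quantities converge, by Lemma (\ref{measure-lemma})(3) and the convergence of the families. Hence:
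\begin{equation*}
\|\lambda(f^{[n]})\|\to\|\lambda(f)\|\quad\text{and}\quad\Lip_n(\lambda(f^{[n]}))\to\Lip(\lambda(f))\text{.}
\end{equation*}
With Lemma (\ref{measure-lemma})(2), this gives the field. That lemma also shows that the symbols of $P_r$ and $E_r$ converge. As these maps are uniformly bounded, $a_n\to a$ implies $P_ra_n\to P_ra$ and $E_ra_n\to E_ra$.

\emph{Step 2: Condition (V3).} Suppose first that $a_n\to a$ and that all $a_n$ have propagation at most $r$. Then $a=P_ra$, so $a$ is a norm limit of operators $\lambda(f)$ with $f$ supported in $B(6r)$. Applying Lemma (\ref{bernstein-lemma}) to $a-\lambda(f)$ and to $a_n-\lambda(f^{[n]})$, we deduce from Step 1 that $a\in\A^1$ and $\Lip_n(a_n)\to\Lip(a)$. Now if $b_n\to a$ along any subsequence, then $\Lip(E_ra)=\lim\Lip_n(E_rb_n)\leq\liminf\Lip_n(b_n)$. We let $r\to\infty$ and use lower semi-continuity.

\emph{Step 3: regular sequences.} Let $a_n\to a$ be regular, with $\eta$, $r$ and $c_n$ as in the definition. Then $a_n-P_ra_n=(1-P_r)(a_n-c_n)$ is eventually at most $c\eta$, both in norm and for $\Lip_{\max}$. So is $a-P_ra$, by Step 2 applied to the families $\F_{\max}$, which converge by Lemma (\ref{family-lemma}). The sequence $P_ra_n\to P_ra$ has bounded propagation. As $\eta$ is arbitrary, Step 2 gives $a\in\A^1$ and $\Lip_n(a_n)\to\Lip(a)$.

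\emph{Step 4: Condition (V2).} We now assume (V1). By a diagonal argument, we may replace the sequence in (V2) by arbitrarily good uniform approximations. By Lemma (\ref{cr-lemma}), it thus suffices to treat:
\begin{equation*}
\lambda(f_1^{[n]})\,P_r(b_n)\,\lambda(f_2^{[n]})\,\lambda(f_3^{[n]})=\lambda(f_1^{[n]}\ast\eta_n\ast f_3^{[n]})\text{,}\quad\text{where }\eta_n=P_r(b_n)f_2^{[n]}\text{,}
\end{equation*}
with $f_i\in C_c(K\backslash G/K)$. The functions $\eta_n$ are bounded in $L^2$ and supported in balls of a fixed radius, so they are bounded in $L^1$. Along a subsequence, the images of the measures $\eta_n(x)dx$ converge to a compactly supported measure $\mu$. By Lemma (\ref{measure-lemma})(2), our sequence converges to $\lambda(f_1\ast\mu\ast f_3)\in\A$.

\emph{Step 5: Condition (V4).} Let $a\in\Loc[\A|Z]$. Let $\chi$ be real, smooth, equal to $1$ on $Z$ and supported in $Z'$. Set $e=\chi(H)$ and $e_n=\chi(H_n)$. Then $eae=a$, the sequence $(e_n)$ is regular, and $e\in\A^1$. For $\phi\in\F$:
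\begin{equation*}
[\phi,eE_R(a)e]=[\phi,e]E_R(a)e+eE_R([\phi,a])e+eE_R(a)[\phi,e]\text{.}
\end{equation*}
By Lemma (\ref{module-lemma}), this differs from $E_R([\phi,eae])=E_R([\phi,a])$ by a quantity which tends to $0$ as $R\to\infty$, uniformly in $\phi$. So $\limsup_R\Lip(eE_R(a)e)\leq\Lip(a)$, while $eE_R(a)e\to a$. Choose self-adjoint elements $a_n\to a$. For fixed $R$, the sequence $e_nE_R(a_n)e_n$ is regular, is supported in $Z'$, and converges to $eE_R(a)e$. Its Lip-norms converge by Step 3. Letting $R$ tend to infinity slowly with $n$ proves (V4).
\end{proof}

\subsection{Duals of Carnot Groups}

Let $N$ be a nontrivial Carnot group, with the length $\ell$ given by a norm on $\vv_1$. Let $\Delta=-\sum d\lambda(X_i)^2$ for a basis $(X_i)$ of $\vv_1$. Let $W$ be a finite group of graded automorphisms preserving $\ell$ and $\Delta$, and extend $\ell$ to $N\rtimes W$ as in Lemma (\ref{cone-lemma}). Restriction of functions to $N$ identifies the dual of $N\rtimes W$ with $C^\ast(N)^W$ acting on $L^2(N)$, and its Lipschitz families with the $W$-invariant Lipschitz families of $N$. From now on, $c$ may depend on all these data.

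The spectrum of $\Delta$ is $[0,\infty)$. By Hulanicki's theorem \cite{Hulanicki}, if $F$ is a Schwartz function on $[0,\infty)$ then $F(\Delta)=\lambda(f)$ for a Schwartz function $f$ on $N$. In particular $F(\Delta)\in\A^1$. If $F$ is real, then $f$ is real and \emph{even}, meaning that $f(x^{-1})=f(x)$.

We call $\F$ \emph{homogeneous} if it is stable under the maps $\phi\mapsto t^{-1}\phi\circ\delta_t$, as are $\F_{\min}$ and $\F_{\max}$. The automorphism of $C^\ast(N)$ induced by $\delta_t$ sends $\Delta$ to $t^2\Delta$ and $k_r$ to $k_{tr}$. It multiplies $\Lip_\F$ by $t$ when $\F$ is homogeneous.

\begin{proposition}\label{carnot-prop}
For every $W$-invariant Lipschitz family $\F$, the gauged space $(C^\ast(N)^W,\Lip_\F,\Delta)$ is proper. Moreover, for $a\in\un C^\ast(N)$ and $s>0$:
\begin{equation}\label{poincare-eq}
\|(a-\epsilon(a))(1+s^{-2}\Delta)^{-1}\|\leq cs\,\Lip_{\min}(a)\text{.}
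\end{equation}
\end{proposition}

\begin{proof}
Let $b=a-\epsilon(a)$, $p_s=1_{[0,s^2]}(\Delta)$ and $Q=\sup_{s\geq1}s^{-1}\|bp_s\|<\infty$. For $s\geq1$, a dyadic decomposition of the spectrum gives:
\begin{equation*}
\|b(1+s^{-2}\Delta)^{-1}\|\leq\|bp_s\|+\sum_{j\geq0}4^{-j}\|bp_{2^{j+1}s}\|\leq5sQ\text{.}
\end{equation*}
Since $\zeta(\Delta)$ has a Schwartz kernel, there is $r>0$ with $\|(1+\Delta)(1-k_r)\zeta(\Delta)\|\leq\frac1{10}$. By dilation, $\|(1+s^{-2}\Delta)(1-k_{r/s})p_s\|\leq\frac1{10}$. Lemma (\ref{cr-lemma}) now gives, for $s\geq1$:
\begin{equation*}
\|bp_s\|\leq\|bk_{r/s}\|+\|b(1-k_{r/s})p_s\|\leq\frac{cs}r\Lip_{\min}(a)+\frac{sQ}2\text{.}
\end{equation*}
Hence $Q\leq c\Lip_{\min}(a)$. This proves (\ref{poincare-eq}) for $s=1$, and so for all $s$ by dilation.

Let $e$ be a compactly supported real function of $\Delta$, and let $a$ be self-adjoint with $\Lip_\F(a)\leq1$ and $\epsilon(a)=0$. Since $|x-M\sin(x/M)|\leq x^2/M$, the element $eae$ is within $\|ae\|^2/M$ of $eM\sin(a/M)e$, and $\|ae\|$ is bounded by (\ref{poincare-eq}). For fixed $M$, the latter elements form a precompact set, by (\ref{sine-eq}) and Theorem (\ref{duality-thm}) for the constant sequence $N$. So the sets (\ref{lcqms-eq}) are precompact. Last, $\Lip_{\max}(\zeta(\Delta/k))=O(k^{-1/2})$ by dilation.
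\end{proof}

The maps $E_r$ do not preserve the topography, so Condition (T2) needs another form of smoothing. Dilations provide it away from the base point. At the base point we use a convexity argument, similar to the usual construction of quasicentral approximate units.

\begin{proposition}\label{core-prop}
Let $\F$ be homogeneous. Let $F\in C_c[0,\infty)$ be real with $\Lip_\F(F(\Delta))<\infty$, and let $Z'$ be a neighborhood of its support. Then $F$ is a uniform limit of smooth real functions $F_j$ supported in $Z'$, with $\limsup\Lip_\F(F_j(\Delta))\leq\Lip_\F(F(\Delta))$.
\end{proposition}

\begin{proof}
We have $\Lip_\F(F(\tau\Delta))=\sqrt\tau\,\Lip_\F(F(\Delta))$. Averaging over $\tau$ with a smooth density concentrated near $1$, we may assume that $F$ is smooth on $(0,\infty)$. The same scaling gives $\rho(s)=\rho(1)\sqrt s$. Set:
\begin{equation*}
a=F(\Delta)\text{,}\quad b=a-F(0)\text{,}\quad e_j=\zeta(j\Delta)\text{,}\quad a_j=a-be_j\text{.}
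\end{equation*}
Then $b^2$ is dominated by a multiple of $\Delta$, and $\|be_j\|\to0$. For large $j$, the element $a_j$ is a smooth function of $\Delta$ supported in $Z'$.

Let $\B=\ell^\infty(\F,B(L^2(N)))$, and let $\partial x=([\phi,x])_{\phi\in\F}\in\B$, so that $\Lip_\F(x)=\|\partial x\|$. We will show that:
\begin{equation*}
Y_j=\partial(a_j-E_ja)\longrightarrow0\quad\text{weakly in }\B\text{.}
\end{equation*}
By Mazur's lemma, convex combinations of each tail of $(Y_j)$ are then arbitrarily small in norm. Since $\Lip_\F(E_ja)\leq\Lip_\F(a)$, the corresponding combinations of the $a_j$ prove the proposition. We need three facts.

\emph{The sequence $(Y_j)$ is bounded.} It suffices to bound $b[\phi,e_j]$, and hence $\Delta^{1/2}[\phi,e_j]$, over $\phi\in\F_{\max}$. By dilation we may take $j=1$. For $X=d\lambda(X_i)$ we have $X[\phi,e_1]=(X\phi)e_1+[\phi,Xe_1]$. This is bounded, since $X\phi$ is a bounded function and $Xe_1$ has a Schwartz kernel.

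\emph{For fixed $k$, we have $(1-e_k)Y_j\to0$ in norm as $j\to\infty$.} For $j\geq2k$ we have $(1-e_k)be_j=0$. Applying $\partial$ gives $(1-e_k)\partial(be_j)=\partial(e_k)be_j\to0$. So $(1-e_k)\partial a_j\to(1-e_k)\partial a$. On the other hand, $(1-e_k)\partial a=\partial a_k+\partial(e_k)b$, with $a_k,e_k\in\A^1$. Lemma (\ref{module-lemma}) therefore gives:
\begin{equation*}
(1-e_k)\partial E_ja=E_j\big(\partial a_k+\partial(e_k)b\big)+o(1)=\partial a_k+\partial(e_k)b+o(1)\text{.}
\end{equation*}
The two limits agree. Taking adjoints, we also have $Y_j(1-e_k)\to0$.

\emph{For fixed $j$, we have $e_kY_je_k\to0$ in norm as $k\to\infty$.} For $u=\lambda(x)$ with $x\in N$, we have $\|[\phi,u]\|\leq\ell(x)$ and $[\phi,u^\ast]=-u^\ast[\phi,u]u^\ast$. Hence:
\begin{equation*}
\|e_k[\phi,u+u^\ast]e_k\|\leq\ell(x)\left(\|(u-1)e_k\|+\|(u^\ast-1)e_k\|\right)\text{,}
\end{equation*}
which tends to $0$ by dilation. By dominated convergence, $e_k\partial(\lambda(f))e_k\to0$ whenever $f$ is even and $\int(1+\ell)|f|<\infty$. This applies to $a_j$ and to each $E_ja_i$. It then applies to $E_ja$, because $\Lip_{\max}(E_ja-E_ja_i)\to0$ as $i\to\infty$, by Lemma (\ref{bernstein-lemma}).

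The sequence $(e_k)$ decreases to a projection $q$ in $\B^{\ast\ast}$. Let $Y$ be a weak* cluster point of $(Y_j)$ in $\B^{\ast\ast}$. The second fact gives $Y=qYq$. The third gives $qY_jq=0$ for all $j$. So $Y=0$, as required.
\end{proof}

\subsection{The Noncommutative Pansu Theorem}

We return to Notation (\ref{cone-notation}). We let $\Delta$ be the sub-Laplacian of the basis given by Theorem (\ref{clt-thm}), so that $e^{-\Delta}=\lambda(\nu)$. It is $W$-invariant by Lemma (\ref{cone-lemma}).

\begin{theorem}\label{main-thm}
Let $\Gamma$ be an infinite group of polynomial growth, let $S$ be a finite symmetric generating set, and let $\F$ be a Lipschitz family on $(\Gamma,\ell_S)$.
\begin{enumerate}
\item Every sequence $t_n\to\infty$ has a subsequence along which $t_n^{-1}\F$ converges to a family $\F_\infty$. Along it, $(C^\ast(\Gamma),t_n^{-1}\Lip_\F,t_n^2\Delta_S)$ converges variationally to $(C^\ast(N)^W,\Lip_{\F_\infty},\Delta)$.
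\item If $t^{-1}\F$ converges to $\F_\infty$ as $t\to\infty$, then in the topographic hypertopology:
\begin{equation*}
\left(C^\ast(\Gamma),t^{-1}\Lip_\F,C^\ast(1,\Delta_S),\epsilon\right)\xrightarrow{t\to\infty}\left(C^\ast(N)^W,\Lip_{\F_\infty},C^\ast(e^{-\Delta}),\epsilon\right)\text{.}
\end{equation*}
\end{enumerate}
In particular, the convergence in (2) holds for every $\Gamma$ and $S$ with the Lip-norm $\Lip_{\max}$ on both sides.
\end{theorem}

\begin{proof}
Lemma (\ref{family-lemma}) provides the subsequence in (1), and shows that the last assertion follows from (2). Let $\ell_n=t_n^{-1}\ell_S$, $H_n=t_n^2\Delta_S$ and $h_n=e^{-H_n}$. By Lemma (\ref{cone-lemma}) and Theorem (\ref{duality-thm}), Assertion (1) holds once $(h_n)$ is regular and converges to $e^{-\Delta}$.

\emph{Regularity.} We use Carne's formula \cite{Carne}. Let $\Xi$ be the continuous time simple random walk on $\Z$ at time $t_n^2$, so that $\mathds E\,\Xi^2=t_n^2$. Let $T_k$ be the Chebyshev polynomials. Since $\mathds E\cos(\theta\Xi)=e^{-t_n^2(1-\cos\theta)}$, we have $h_n=\mathds E\,T_{|\Xi|}(1-\Delta_S)$. The operator $T_k(1-\Delta_S)$ is a contraction of propagation at most $k/t_n$ for $\ell_n$. By Lemma (\ref{bernstein-lemma}), the event $|\Xi|>rt_n$ contributes at most $r^{-2}$ in norm and at most $3/r$ for $\Lip_{\max}$. The rest has propagation at most $r$.

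\emph{Convergence of $h_n$.} For $s\in S$ we have $\|(\lambda(s)-1)\xi\|^2\leq2|S|\langle\Delta_S\xi,\xi\rangle$. Hence $\|(\lambda(\gamma)-1)h_n\|\leq c\,\ell_n(\gamma)$ for all $\gamma\in\Gamma$. It follows that $\|h_n-k_rh_nk_r\|\leq cr$, where $k_r$ is computed for $\ell_n$.

Now $h_n=\lambda(\nu_n)$, where $\nu_n$ is the law of the random walk after a Poisson number of steps of mean $t_n^2$. By Theorems (\ref{pansu-thm}) and (\ref{clt-thm}), $\nu_n\{\ell_n>R\}\to0$ as $R\to\infty$, uniformly in $n$. Moreover, every weak cluster point $\nu'$ of $(\alpha_n)_\ast\nu_n$ has image $\nu$ in $G/W=N$. So $\nu'\ast\kappa_r=\nu\ast\kappa_r$ on $G$. Truncating $\nu_n$ by $\zeta(\ell_n/R)$ and applying Lemma (\ref{measure-lemma})(2), we get $k_rh_nk_r\to k_re^{-\Delta}k_r$. Letting $r\to0$ gives $h_n\to e^{-\Delta}$, which proves (1).

For (2), we check Hypothesis (\ref{var-hyp}) along an arbitrary sequence $t_n\to\infty$. The spaces are proper by Example (\ref{discrete-example}) and Proposition (\ref{carnot-prop}). The algebra $C^\ast(N)^W$ is nuclear, being the range of a conditional expectation on $C^\ast(N)$. It has no unit since $\Delta$ is unbounded.

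\emph{Condition (T2).} Comparing the limits of $t^{-1}\F$ along $(t_n)$ and $(\tau t_n)$ shows that $\F_\infty$ is homogeneous. If $F$ is smooth and compactly supported, then $F(H_n)$ is regular, so its Lip-norms converge to that of $F(\Delta)$. Proposition (\ref{core-prop}) and a diagonal argument give (T2).

\emph{Condition (T1).} We regard each $v\in\vv_1^\ast$ as a real-valued morphism of $N$ and of $\Lambda$, and we define a character by $\epsilon_v(\lambda(f))=\int fe^{iv}$. Fix $v$ with $\sum v(X_i)^2=1$, so that $\epsilon_{\tau v}(F(\Delta))=F(\tau^2)$.

Let $\pi_\theta$ be the representation of $\Gamma$ on $\C^m$ induced from the character $e^{i\theta v}$ of $\Lambda$. Its matrices are continuous in $\theta$, and $x\in\Lambda$ acts diagonally with entries $e^{i\theta v(\sigma_{\gamma_j}x)}$. The lowest eigenvalue $\beta(\theta)$ of $\pi_\theta(\Delta_S)$ is continuous in $\theta$. At $\theta=0$ it is $0$ and simple, with a constant unit eigenvector $\xi_0$. We may therefore choose unit eigenvectors $\xi_\theta\to\xi_0$ as $\theta\to0$. Let $\psi_\theta$ be the corresponding states of $C^\ast(\Gamma)$. As $\theta\to0$, uniformly in $x\in\Lambda$:
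\begin{equation*}
\psi_\theta(\lambda(x\gamma_i))=\frac1m\sum_{j=1}^me^{i\theta v(\sigma_{\gamma_j}x)}+o(1)\text{.}
\end{equation*}
By Lemma (\ref{measure-lemma})(1), it follows that:
\begin{equation}\label{character-eq}
t_n\theta_n\to\tau\text{ and }b_n\to a\quad\Longrightarrow\quad\psi_{\theta_n}(b_n)\to\epsilon_{\tau v}(a)\text{,}
\end{equation}
first for $b_n=\lambda(f^{[n]})$, and then in general by density. Taking $b_n=h_n$ gives $t_n^2\beta(\theta_n)\to\tau^2$.

Suppose that $F_n(H_n)\to a$ along a subsequence, and let $s_n\to s$ in $[0,\infty)$. By the intermediate value theorem, for large $n$ we have $s_n=t_n^2\beta(\theta_n)$ with $0\leq t_n\theta_n\leq\sqrt s+1$. Necessarily $t_n\theta_n\to\sqrt s$. By (\ref{character-eq}), $F_n(s_n)=\psi_{\theta_n}(F_n(H_n))$ converges to $F(s):=\epsilon_{\sqrt sv}(a)$. Thus $F_n\to F$ locally uniformly, and $F$ is continuous. Hence $a\chi(\Delta)=(F\chi)(\Delta)$ for all $\chi\in C_c[0,\infty)$, and $a$ lies in the topography.

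Theorem (\ref{tunnel-thm}) now proves (2).
\end{proof}

\begin{example}
If $\Gamma$ is virtually $\Z^d$, the tangent cone is the commutative algebra of the orbifold $\R^d/W$. For the infinite dihedral group it is a half-line. For the integer Heisenberg group, whose C*-algebra is the field of all quantum $2$-tori, the tangent cone is the C*-algebra of the real Heisenberg group, which is the field of all Moyal planes.
\end{example}

\subsection{Rigidity}

We now recover a Carnot group from its dual. In this subsection $W$ is trivial and $\Lip=\Lip_{\max}$. For $X\in\vv_1$ we write $\lambda(\exp tX)=e^{itA_X}$, and we set $\mathcal D=C_c^\infty(N)$. For $v\in\vv_1^\ast$, the function $v$ has Lipschitz constant $|v|$, the dual norm, and $\epsilon_v(a)=\epsilon(e^{iv}ae^{-iv})$.

The next lemma says that $A_X$ is the Busemann function of a line of characters. Its proof is modeled on the comparison of two Busemann functions in the splitting theorem \cite{CG}.

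\begin{lemma}\label{busemann-lemma}
Let $|v|=1$, and suppose that $X$ is the only point of the unit ball of $\vv_1$ with $v(X)=1$. Let $b_j\in\sa(C^\ast(N))$ satisfy $\limsup\Lip(b_j)\leq1$ and $\epsilon_{tv}(b_j)\to t$ for all $t\in\R$. Then $b_j\eta\to A_X\eta$ weakly for all $\eta\in\mathcal D$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the closure of $\{a\in\sa(\un C^\ast(N)):\Lip(a)\leq1,\epsilon(a)=0\}$ among linear maps $\mathcal D\to L^2(N)$, for pointwise weak convergence. By (\ref{poincare-eq}), $\mathcal O$ is compact, and each $b\in\mathcal O$ satisfies:
\begin{equation}\label{O-eq}
\|b\eta\|\leq cs\|(1+s^{-2}\Delta)\eta\|\quad\text{for all }s>0\text{.}
\end{equation}
Moreover, $b$ is symmetric and commutes with right translations. For smooth real $\phi$, the form $[\phi,b]$ on $\mathcal D$ is bounded by the Lipschitz constant of $\phi$.

Let $b\in\mathcal O$ be a cluster point of $(b_j)$. We must show that $b=A_X$. By our hypothesis, $b(t)=e^{itv}be^{-itv}-t$ lies in $\mathcal O$ for all $t$. Since $i[v,b]\leq1$, the quadratic form of $b(t)$ is nonincreasing in $t$. So $b(t)$ has limits $b_\pm\in\mathcal O$ as $t\to\pm\infty$, and $b_+\leq b\leq b_-$. They satisfy $e^{itv}b_\pm e^{-itv}=b_\pm+t$, that is, $i[v,b_\pm]=1$.

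The hypothesis on $X$ means that the dual norm is differentiable at $v$, with gradient $X$. Let $X$ act as a right invariant vector field. For real $\psi\in\mathcal D$, the Lipschitz constant of $v+\tau\psi$ is thus at most $1+|\tau|\|X\psi\|_\infty+o(\tau)$. This bounds the form $i[v+\tau\psi,b_\pm]=1+\tau i[\psi,b_\pm]$. Letting $\tau\to0$ from both sides gives $\|[\psi,b_\pm]\|\leq\|X\psi\|_\infty$.

Use the coordinates $x=\exp(v(x)X)y$ with $y\in\ker v$, in which $X=\partial/\partial v$. Take $\psi=\psi_0(y)\zeta(v/R)$ with $\psi_0\in C_c^\infty(\ker v)$ real, and let $R\to\infty$. We obtain $[\psi_0,b_\pm]=0$ as a form on $\mathcal D$. We also have $[\psi_0,A_X]=0$ and $i[v,A_X]=1$. So $b_\pm-A_X$ commutes with all coordinate functions, hence with polynomials, and by (\ref{O-eq}) with all smooth functions. It is therefore a multiplication operator. As it commutes with right translations, it is a constant. Applying (\ref{O-eq}) to $\eta\circ\delta_s$ shows that this constant is $O(s)$ as $s\to0$. Hence $b_+=b_-=A_X$, and $b=A_X$.
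\end{proof}

Recall from \cite{Lat14} that an \emph{isometric isomorphism} is a *-isomorphism which preserves the topographies, the base points, and the compactly supported self-adjoint elements together with their Lip-norms.

\begin{theorem}\label{rigidity-thm}
Every isometric isomorphism $\Theta$ from $(C^\ast(N),\Lip_{\max},\Delta)$ onto $(C^\ast(N'),\Lip_{\max},\Delta')$ is induced by an isometric group isomorphism $N\to N'$. In particular, two infinite finitely generated nilpotent groups with isometrically isomorphic quantum tangent cones have isometrically isomorphic asymptotic cones.
\end{theorem}

\begin{proof}
Cutting down by $\zeta(\Delta/k)$ and using lower semi-continuity, we see that $\Theta$ preserves $\Lip$ on all self-adjoint elements. The characters of $C^\ast(N)$ are the $\epsilon_v$, and only $\epsilon_0$ extends the base point. So $\epsilon\circ\Theta=\epsilon$.

For a unit vector $X\in\vv_1$, let $a_j=j\,k_r\sin(A_X/j)k_r$ with $r=j^{-2}$. Since $\Lip(\lambda(x))\leq\ell(x)$ and $\Lip(k_r)\leq r$, we have $\Lip(a_j)\leq1+2/j$. Also $\epsilon_v(a_j)\to v(X)$ for all $v$. On the other hand, $|\epsilon_v(a)-\epsilon_{v'}(a)|\leq|v-v'|\Lip(a)$ for all $a$. Thus $\mk_\Lip(\epsilon_v,\epsilon_{v'})=|v-v'|$. By the Mazur-Ulam theorem, there is a surjective linear isometry $T:\vv_1\to\vv_1'$ with $\epsilon_v\circ\Theta=\epsilon_{v\circ T}$.

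Let $X$ be an exposed point of the unit ball, so that $TX$ is exposed as well. By Lemma (\ref{busemann-lemma}), $\Theta(a_j)\eta\to A_{TX}\eta$ weakly for $\eta\in C_c^\infty(N')$. Extend $\Theta$ to the multiplier algebras, and write $\Theta(\lambda(\exp tX))=e^{itB}$. For $f\in\mathcal D$ we have $\|k_r\lambda(f)-\lambda(f)\|=O(r)$, so $a_j\lambda(f)\to\lambda(A_Xf)$ in norm. Hence $\Theta(a_j)\xi\to B\xi$ for $\xi$ in the span of the ranges of the operators $\Theta(\lambda(f))$. This span is dense and invariant under $e^{itB}$, so it is a core for $B$. We obtain $\langle B\xi,\eta\rangle=\langle\xi,A_{TX}\eta\rangle$. So $B$ extends the restriction of $A_{TX}$ to $C_c^\infty(N')$, which is essentially self-adjoint. Therefore:
\begin{equation*}
\Theta(\lambda(\exp tX))=\lambda(\exp tTX)\text{.}
\end{equation*}
By Straszewicz's theorem the exposed points span $\vv_1$, so their one-parameter subgroups generate $N$, and likewise for $N'$. Hence $\Theta\circ\lambda=\lambda\circ\vartheta$ for a group isomorphism $\vartheta:N\to N'$. It is continuous since $\Theta$ is strictly continuous. Its differential restricts to $T$ on $\vv_1$, so it is an isometry.
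\end{proof}

\section{Comparison}

We close by relating our results to two standard constructions of compact quantum metric spaces.

\subsection{Connes' Lip-norm}

Both $\Lip_{\min}$ and $\Lip_{\max}$ come from spectral triples on $C^\ast(\Gamma)$. The first has Dirac operator $\ell_S$. For the second, take $\bigoplus_j(\phi_j+j)$, where the $\phi_j$ are proper nonnegative $1$-Lipschitz functions, dense in $\F_{\max}$ modulo constants. Theorem (\ref{main-thm})(1) always applies to $\Lip_{\min}$. We now give cases where (2) applies as well.

\begin{theorem}
If $\Gamma$ is virtually abelian, or torsion-free and two-step nilpotent, then $t^{-1}\F_{\min}$ converges for every $S$. Hence $C^\ast(\Gamma)$ with Connes' Lip-norm has a unique tangent cone at $\epsilon$ in the topographic hypertopology. In the virtually abelian case, the limit Lip-norm is Connes' Lip-norm for $\ell_\infty$.
\end{theorem}

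\begin{proof}
If $\Lambda$ is abelian, then $\ell_S-\ell_\infty$ is bounded on $\Lambda$ by Burago's theorem \cite{Burago}. The formula in the proof of Lemma (\ref{cone-lemma}) then gives $\ell_n(xz)=\ell(\alpha_n(x)\alpha_n(z))+O(1/t_n)$, uniformly for all $x,z\in\Gamma$. So the limit is the family $\F_{\min}$ of $G$.

In the two-step case we take $\Lambda=\Gamma$, which is a lattice in $N$. Let $\ell'$ be the sub-Finsler length on $N$ whose velocities of norm at most $1$ form the convex hull of $\log S$. Stoll proved that $\ell'-\ell_S$ is bounded on $\Gamma$, and that each point is reached by an $\ell'$-geodesic made of a bounded number of one-parameter segments \cite{Stoll}; see also \cite[Sections 3 and 4]{BL}. In particular, $\ell'$ is semialgebraic. For $x_1,\ldots,x_k\in N$ and $t\geq1$, the sets:
\begin{equation*}
A_t=\left\{\left(t^{-1}\left(\ell'(\delta_t(x_j)z)-\ell'(z)\right)\right)_{j\leq k}:z\in N\right\}\subseteq\R^k
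\end{equation*}
form a bounded semialgebraic family. The distance from any given point to $A_t$ is a bounded semialgebraic function of $t$, so it converges. Thus $A_t$ has a Hausdorff limit. Restricting $z$ to $\Gamma$, replacing $\delta_t(x_j)$ by nearby lattice points and replacing $\ell'$ by $\ell_S$ changes $A_t$ by $o(1)$. So in every subsequential limit of $t^{-1}\F_{\min}$, the functions vanishing at $1$ take the same set of values at $(x_1,\ldots,x_k)$. These functions form a compact set, which is determined by its restrictions to finite sets. Hence all subsequential limits coincide.
\end{proof}

\subsection{Fuzzy Spheres and the Moyal Plane}

Let $J=(J_1,J_2,J_3)$ be the spin $\frac n2$ matrices. With the Lip-norm $\Lip_n(a)=\sup_{|v|=1}\|[v\cdot J,a]\|$, the algebras $M_{n+1}(\C)$ converge to the unit sphere \cite{Rieffel04}. In physics, one also magnifies them near a pole to obtain the Moyal plane \cite{CMS}. Theorem (\ref{tunnel-thm}) turns this into a statement of metric convergence.

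Let $(\xi_k)$ be the canonical basis of $\ell^2(\N)$, and set $H\xi_k=k\xi_k$ and $A\xi_k=\sqrt k\,\xi_{k-1}$. The \emph{Moyal plane} is the algebra $\mathfrak K$ of compact operators with the seminorm:
\begin{equation*}
\Lip(a)=\sup_\theta\|[D_\theta,a]\|\text{,}\quad\text{where }D_\theta=\tfrac1{\sqrt2}\left(e^{i\theta}A+e^{-i\theta}A^\ast\right)\text{.}
\end{equation*}
This is the Lipschitz seminorm of the action by translations. The Moyal plane was first treated as a quantum locally compact metric space in \cite{Lat13}.

\begin{theorem}\label{moyal-thm}
The fuzzy spheres $\left(M_{n+1}(\C),\sqrt{2/n}\,\Lip_n,\frac n2-J_3\right)$ converge to $(\mathfrak K,\Lip,H)$ in the topographic hypertopology.
\end{theorem}

\begin{proof}
The entries of $[A,a]$ are $\sqrt{j+1}\,a_{j+1,k}-\sqrt k\,a_{j,k-1}$. By induction, each entry of a self-adjoint $a$ with $a_{00}=0$ is bounded by a multiple of $\Lip(a)$. The same formula gives $\Lip(\zeta(H/k))=O(k^{-1/2})$. So $(\mathfrak K,\Lip,H)$ is a proper gauged space. The fuzzy spheres are proper since they are finite dimensional and $J$ is irreducible.

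Let $M_{n+1}(\C)$ act on the span of $\xi_0,\ldots,\xi_n$, with:
\begin{equation*}
\left(\tfrac n2-J_3\right)\xi_k=k\xi_k\quad\text{and}\quad n^{-1/2}(J_1+iJ_2)\xi_k=\sqrt{k(n-k+1)/n}\;\xi_{k-1}\text{.}
\end{equation*}
Norm convergence in $\mathfrak K$ defines a field. Conditions (V1) and (T1) are clear, and (V2) holds since $\chi(H)$ has finite rank. On finitely supported vectors, $n^{-1/2}(J_1+iJ_2)$ and its adjoint converge to $A$ and $A^\ast$, while $n^{-1/2}(\frac n2-J_3)$ converges to $0$. These vectors form a core for each $D_\theta$, which gives (V3). A compactly supported element $a$ is a finite matrix, and the same limits give $\sqrt{2/n}\,\Lip_n(a)\to\Lip(a)$. So (V4) and (T2) hold with eventually constant sequences, and Theorem (\ref{tunnel-thm}) applies.
\end{proof}

\end{document}
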